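\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pr}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\IL}{\ensuremath{\mathbf{IL}}}
\newcommand{\ILx}[1]{\ensuremath{\mathbf{IL}\mathsf{#1}}}
\newcommand{\ILall}{\ensuremath{\mathbf{IL}(\mathrm{All})}}
\newcommand{\Sot}{\ensuremath{\mathsf{S}^1_2}}
\newcommand{\fe}{\Vdash_{\!e}}
\newcommand{\nfe}{\nVdash_{\!e}}

\title{The Interpretability Principle \pr{R}\\ by a Case Distinction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The logic \ILall{} consists of the laws of interpretability that every
reasonable arithmetical theory can verify. Goris and Joosten showed that
their principle \pr{R} belongs to \ILall, and that it holds on all Veltman
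frames for \ILx{P_0W^*} without being provable in that logic.

We give a simpler proof of this theorem. A short modal derivation reduces
\pr{R} to the older principle \pr{P_0} and a case distinction. Applied to
frames, the derivation replaces the calculation of frame conditions. Applied
to arithmetic, it replaces Pudl\'ak's lemma on definable cuts, and it needs no
change in the axiomatization of the theory. Unprovability is shown on six
worlds, by adding one clause to the forcing relation.
\end{abstract}

\section{Introduction}

A theory that can code syntax can also reason about interpretations between
its own finite extensions. The general laws that it proves about them form its
interpretability logic. This logic varies with the theory, and one would like
to know the part \ILall{} that is common to all reasonable arithmetical
theories.

Joosten and Visser \cite{JV00} conjectured that \ILall{} is the logic
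\ILx{P_0W^*}. Goris and Joosten \cite{GJ11} refuted this with the principle
\[
\pr{R}:\qquad A\rhd B\to\neg(A\rhd\neg C)\rhd B\wedge\Box C .
\]
Their result is the following.

\begin{theorem}[Goris and Joosten]\label{main}
\mbox{}
\begin{enumerate}
\item Every Veltman frame that validates \pr{P_0} validates \pr{R}.
\item $\ILx{P_0W^*}\nvdash\pr{R}$.
\item Every reasonable arithmetical theory proves all arithmetical instances
of \pr{R}.
\end{enumerate}
Hence \ILx{P_0W^*} is incomplete for Veltman frames and differs from \ILall.
\end{theorem}

Two methods are known for the arithmetical part. The proof in \cite{GJ11},
which also appears in \cite{GJ20}, attaches a definable cut $J$ to an
interpretation $j$ of $T+\beta$ in $T+\alpha$, and works with the sentence
$\alpha\wedge\Box^J\gamma$. It needs the Henkin construction on $J$. It also
needs a formalization of Pudl\'ak's lemma \cite{Pud85}, which identifies $J$
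with an initial segment of the interpreted numbers. The second method, of
Joosten and Visser \cite{JV04} and Joosten, Mikec and Visser \cite{JMV24},
uses an idea of Feferman. It gives the interpreted theory a new axiom set
depending on $j$, and must then verify in bounded arithmetic, without
collection, that the theorems stay the same. Both methods also yield infinite
series of further principles, which we do not treat.

We shall see that \pr{R} needs neither construction. Our argument is closest
to that of \cite{GJ11}, but we use the sentence $\alpha\wedge(\Box\gamma)^j$,
where $\Box\gamma$ is simply translated by $j$. If this sentence holds, then
$j$ gives $\beta\wedge\Box\gamma$ by definition. If $\alpha$ holds and the
sentence fails, then $j$ gives $\Diamond\neg\gamma$, and this is the situation
to which \pr{P_0} applies.

Section~\ref{sec:split} turns this case distinction into a modal lemma, which
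we have not found in the literature. In Section~\ref{sec:incomplete} the lemma
gives the first part of Theorem~\ref{main}, which \cite{GJ11} obtains by
comparing two frame conditions. We then prove the second part by a direct
check, with no appeal to a frame condition or to indistinguishable worlds.
In Section~\ref{sec:arith} the same lemma gives the third part.

Besides routine coding and the soundness of \IL{} for Veltman frames, we use
one published result: the formalized completeness theorem,
Theorem~\ref{henkin} below. It is the fact behind the axiom \pr{J5} of the
basic logic \IL. Its usual proof does involve cuts. Some form of it is needed
by any method, since \pr{R} with $B=A$ and $C=\top$ amounts to \pr{J5}.

\section{Preliminaries}

\subsection{Arithmetic}\label{sec:facts}

A \emph{reasonable arithmetical theory} is an extension $T$ of
$\mathrm{I}\Delta_0+\Omega_1$ in the language of arithmetic. As usual, its
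axioms are given by a $\Delta^b_1$ formula. We fix such a $T$ and write $\Box$
for its provability predicate.

A translation $j$ is given by a domain formula and by formulas for the
non-logical symbols and identity, all without parameters. It sends each
sentence $\chi$ to a sentence $\chi^j$, and it commutes with the Boolean
connectives. We write $j:U\rhd V$ for the formalization of
\[
\text{for all sentences $\chi$, if $V\vdash\chi$ then $U\vdash\chi^j$,}
\]
and $U\rhd V$ for $\exists j\,(j:U\rhd V)$. Between sentences,
$\varphi\rhd\psi$ abbreviates $(T+\varphi)\rhd(T+\psi)$.

Inside $T$, Greek letters may be variables for codes of sentences. When a
formula with free variables is placed under $\Box$ or $\rhd$, we substitute
efficient numerals for these variables. The following facts are routine and
hold verifiably in $T$, with free variables allowed; see
\cite{Bus86,Vis91}.

\begin{enumerate}
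\item[(F1)] Provability is closed under modus ponens and obeys the deduction
theorem, and true $\exists\Sigma^b_1$ statements are provable. In particular,
from $T\vdash X\to Y$ we may pass to $T\vdash\Box X\to\Box Y$.
\item[(F2)] The identity translation interprets any subtheory, and
interpretations compose.
\item[(F3)] Let $V$ be axiomatized by one sentence $\nu$. We let $\nu$ include
the axioms of identity, $\exists x\,(x=x)$, and the statements that the
function symbols denote total functions. If $U\vdash\nu^j$, then $j:U\rhd V$.
(Translate proofs line by line.)
\end{enumerate}

Buss's theory \Sot, written in the language of arithmetic, is a finitely
axiomatizable subtheory of $\mathrm{I}\Delta_0+\Omega_1$ \cite{HP93}. Let
$\sigma$ be a single axiom for it, chosen as in (F3). Thus $T\vdash\sigma$.
The formalized completeness theorem, also called the Interpretation Existence
Lemma, says that a theory is interpretable in \Sot{} plus its consistency
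statement. We use it for the theories $T+\psi$.

\begin{theorem}[see Visser \cite{Vis91,Vis18}]\label{henkin}
\Sot, and hence $T$, proves that for every sentence $\psi$ the theory with the
single axiom $\sigma\wedge\Diamond\psi$ interprets $T+\psi$.
\end{theorem}

\subsection{Modal logics}

The modal language has operators $\Box$ and $\rhd$, and $\Diamond$ abbreviates
$\neg\Box\neg$. We let $\rhd$ bind more weakly than $\wedge$ and $\vee$, and
more strongly than $\to$.

\begin{definition}
The rules of \IL{} are Modus Ponens and Necessitation. Its axioms are the
tautologies and the following schemata.
\[
\begin{array}{ll}
\pr{L1} & \Box(A\to B)\to(\Box A\to\Box B)\\
\pr{L2} & \Box A\to\Box\Box A\\
\pr{L3} & \Box(\Box A\to A)\to\Box A\\
\pr{J1} & \Box(A\to B)\to A\rhd B\\
\pr{J2} & (A\rhd B)\wedge(B\rhd C)\to A\rhd C\\
\pr{J3} & (A\rhd C)\wedge(B\rhd C)\to A\vee B\rhd C\\
\pr{J4} & A\rhd B\to(\Diamond A\to\Diamond B)\\
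\pr{J5} & \Diamond A\rhd A
\end{array}
\]
The logics \ILx{P_0} and \ILx{P_0W^*} add the first, respectively both, of
\[
\begin{array}{ll}
\pr{P_0} & A\rhd\Diamond B\to\Box(A\rhd B)\\
\pr{W^*} & A\rhd B\to B\wedge\Box C\rhd B\wedge\Box C\wedge\Box\neg A .
\end{array}
\]
\end{definition}

An arithmetical instance of a modal formula is obtained by replacing its
variables by sentences and reading $\Box$ and $\rhd$ as in
Section~\ref{sec:facts}. A formula is in \ILall{} if every reasonable $T$
proves all its arithmetical instances.

\subsection{Semantics}

\begin{definition}
A \emph{Veltman frame} consists of a non-empty set of worlds, a transitive and
conversely well-founded relation $R$ on it, and for each world $w$ a reflexive
and transitive relation $S_w$ on $\{x\mid wRx\}$, such that $wRxRy$ implies
$xS_wy$.

A valuation extends to a forcing relation $\Vdash$. The connectives and $\Box$
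have their usual Kripke clauses, and $w\Vdash A\rhd B$ means that whenever
$wRx\Vdash A$, there is a $y$ with $xS_wy\Vdash B$.
\end{definition}

A frame \emph{validates} a schema if all instances are forced at all worlds
under all valuations. Every Veltman frame validates \IL{} \cite{JV90}.

\section{A case distinction}\label{sec:split}

Suppose that $A\rhd B$. In a world for $B$, either $\Box C$ or
$\Diamond\neg C$ holds. The next lemma says that the conclusion of \pr{R}
follows once a condition $E$ makes this distinction on the side of $A$.

\begin{lemma}\label{split}
\ILx{P_0} proves that the two formulas
\begin{gather}
E\rhd B\wedge\Box C,\tag{S1}\\
A\wedge\neg E\rhd\Diamond\neg C\tag{S2}
\end{gather}
together imply $\neg(A\rhd\neg C)\rhd B\wedge\Box C$.
\end{lemma}

\begin{proof}
By \pr{J1}, $\Box\neg E$ implies $A\rhd A\wedge\neg E$. By \pr{J2} and
contraposition, \IL{} therefore proves
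\[
(A\wedge\neg E\rhd\neg C)\to\big(\neg(A\rhd\neg C)\to\Diamond E\big).
\]
Now assume (S1) and (S2). From (S2) and \pr{P_0} we get
$\Box(A\wedge\neg E\rhd\neg C)$. Putting the displayed theorem under a box, we
obtain $\Box(\neg(A\rhd\neg C)\to\Diamond E)$. Thus
\[
\begin{array}{rcll}
\neg(A\rhd\neg C) & \rhd & \Diamond E & \quad\text{by \pr{J1}}\\
 & \rhd & E & \quad\text{by \pr{J5}}\\
 & \rhd & B\wedge\Box C & \quad\text{by (S1),}
\end{array}
\]
and \pr{J2} finishes the proof.
\end{proof}

\section{Incompleteness of \ILx{P_0W^*}}\label{sec:incomplete}

On a frame we are free to choose the extension of $E$.

\begin{theorem}\label{frames}
Every Veltman frame that validates \pr{P_0} validates \pr{R}.
\end{theorem}

\begin{proof}
Such a frame validates \ILx{P_0}. Take a valuation and a world
$w\Vdash A\rhd B$. Let $E$ be a variable not occurring in $A$, $B$ or $C$, and
make it true at exactly those $x$ for which some $y$ satisfies
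$xS_wy\Vdash B\wedge\Box C$. Then $w$ forces (S1).

If $wRx\Vdash A\wedge\neg E$, there is a $y$ with $xS_wy\Vdash B$. Since
$x\nVdash E$, this $y$ forces $\Diamond\neg C$. So $w$ forces (S2), and
Lemma~\ref{split} applies.
\end{proof}

To separate \pr{R} from \ILx{P_0W^*} we therefore have to leave ordinary frame
validity. We do so by making $\rhd$ slightly harder to satisfy. Call a world
an \emph{endpoint} if it has no $R$-successor. An endpoint forces every
formula $\Box A$ and no formula $\Diamond A$.

\begin{definition}
The relation $\fe$ is defined like $\Vdash$, except that $w\fe A\rhd B$ means
that both of the following hold.
\begin{enumerate}
\item[(a)] Whenever $wRx\fe A$, there is a $y$ with $xS_wy\fe B$.
\item[(b)] If $wRx\fe A$ for some endpoint $x$, then $wRy\fe B$ for some
endpoint $y$.
\end{enumerate}
\end{definition}

This can be viewed as a special case of generalized Veltman semantics
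\cite{JMMV20}, whose theory we do not need. In the frame below, the worlds
$0,\dots,4$ follow the pattern by which \pr{R} fails in \cite{GJ11}. Clause
(b) takes over the role of the two indistinguishable worlds used there.

\begin{theorem}\label{indep}
$\ILx{P_0W^*}\nvdash\pr{R}$.
\end{theorem}

\begin{proof}
Consider the following worlds, relation $R$ and valuation.
\[
\begin{array}{l|cccccc}
\text{world} & 0 & 1 & 2 & 3 & 4 & 5\\ \hline
\text{$R$-successors} & 1,2,3,4,5 & 2,4 & - & 4 & - & -\\
\text{true variables} & - & - & p & q & - & q
\end{array}
\]
Let $xS_0y$ hold if $1\le x\le y\le 4$ or $x=y=5$. For $w\neq0$, let $S_w$ be
the identity on the successors of $w$. This is a Veltman frame, and its
endpoints are $2$, $4$ and $5$. The rules preserve being $\fe$-forced at all
worlds. So it suffices to show that the axioms of \ILx{P_0W^*} have this
property and that an instance of \pr{R} does not.

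\medskip\noindent\emph{The axioms of \IL.}
With $\rhd$ read by (a) alone, each schema holds for arbitrary sets of worlds
in place of $A,B,C$, since we have a Veltman frame. It remains to check (b)
for the conclusions of \pr{J1}, \pr{J2}, \pr{J3}, and for \pr{J5}. For the
first three it is immediate from the premises. For \pr{J5} it holds because no
endpoint forces $\Diamond A$.

\medskip\noindent\emph{The principle \pr{P_0}.}
Let $w\fe A\rhd\Diamond B$. By (b), no endpoint above $w$ forces $A$. Whenever
$wRxRy$, the world $y$ is such an endpoint. So every successor $x$ of $w$
forces $\Box\neg A$, and hence $A\rhd B$.

\medskip\noindent\emph{The principle \pr{W^*}.}
Let $w\fe A\rhd B$. The conclusion satisfies (b), because endpoints force
$\Box\neg A$. For (a), let $wRx\fe B\wedge\Box C$, and let $z$ be the largest
number with $xS_wz\fe B\wedge\Box C$. We claim that $z\fe\Box\neg A$.
Otherwise $zRy\fe A$ for some $y$, and then $yS_wv\fe B$ for some $v$. As
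$wRzRy$, we have $w=0$, $z\in\{1,3\}$ and $z<y\le v\le4$. Now $v$ has no
successor other than $4$, and $zR4$, so $v\fe\Box C$. Since $xS_0v$, this
contradicts the choice of $z$.

\medskip\noindent\emph{The failure of \pr{R}.}
We have $0\fe p\rhd q$: clause (a) holds because $2S_03$, and clause (b)
because of the endpoint $5$. Also $1\fe\neg(p\rhd\neg p)$, since $1R2\fe p$
and $2$ is its own only $S_1$-successor. The only $S_0$-successor of $1$ that
forces $q$ is $3$, and $3\nfe\Box p$. Hence
$0\nfe\neg(p\rhd\neg p)\rhd q\wedge\Box p$.
\end{proof}

\section{Arithmetical soundness of \pr{R}}\label{sec:arith}

In arithmetic, the condition $E$ will depend on an interpretation that is
given inside $T$. So we need the principles used in Lemma~\ref{split} with
variables for sentences. Their validity is known, for \pr{P_0} from
\cite{Joo98,JV00}. We include the short standard argument.

\begin{lemma}\label{uniform}
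$T$ proves \pr{J1}, \pr{J2}, \pr{J5} and \pr{P_0}, with the schematic letters
universally quantified over codes of sentences.
\end{lemma}

\begin{proof}
\pr{J1} and \pr{J2} follow from (F2). Since $T+\Diamond\psi$ proves
$\sigma\wedge\Diamond\psi$, Theorem~\ref{henkin} and (F2) give \pr{J5}.

For \pr{P_0}, let $X$ be the formula
\[
\exists j\ \Box\big(\varphi\to(\sigma\wedge\Diamond\psi)^j\big),
\]
where $j$ ranges over translations. Then $T$ proves the following
implications.
\[
\begin{array}{ll}
\varphi\rhd\Diamond\psi\to X
  & \quad\text{as $T+\Diamond\psi$ proves $\sigma\wedge\Diamond\psi$}\\
X\to\Box X
  & \quad\text{by $\exists\Sigma^b_1$-completeness}\\
X\to\varphi\rhd\psi
  & \quad\text{by (F3), Theorem~\ref{henkin} and (F2)}
\end{array}
\]
By (F1), the last line yields $T\vdash\Box X\to\Box(\varphi\rhd\psi)$.
Together with the first two lines this is \pr{P_0}.
\end{proof}

The derivation in Lemma~\ref{split} uses only these four principles,
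propositional logic, and the passage from a theorem $X\to Y$ to
$\Box X\to\Box Y$. By (F1), it can thus be carried out in $T$ with a variable
in place of $E$.

\begin{theorem}\label{sound}
For all sentences $\alpha$, $\beta$ and $\gamma$,
\[
T\vdash\alpha\rhd\beta\to\neg(\alpha\rhd\neg\gamma)\rhd\beta\wedge\Box\gamma .
\]
\end{theorem}

\begin{proof}
Reason in $T$ and suppose $j:\alpha\rhd\beta$. We use the elementary fact
that, for any sentence $\chi$,
\begin{equation}
j:\alpha\wedge\chi^j\rhd\beta\wedge\chi.\tag{$*$}
\end{equation}
Indeed, if $T+\beta\wedge\chi$ proves $\psi$, then $T+\beta$ proves
$\chi\to\psi$, so $T+\alpha$ proves $\chi^j\to\psi^j$.

Put $\varepsilon:=\alpha\wedge(\Box\gamma)^j$. Taking $\chi=\Box\gamma$ in
$(*)$ gives
\[
\varepsilon\rhd\beta\wedge\Box\gamma .
\]
Taking $\chi=\neg\Box\gamma$, and using \pr{J1} for the two outer steps, gives
\[
\alpha\wedge\neg\varepsilon\ \rhd\ \alpha\wedge\neg(\Box\gamma)^j
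\ \rhd\ \beta\wedge\neg\Box\gamma\ \rhd\ \Diamond\neg\gamma .
\]
By \pr{J2} we now have both (S1) and (S2), and Lemma~\ref{split} yields
$\neg(\alpha\rhd\neg\gamma)\rhd\beta\wedge\Box\gamma$.
\end{proof}

Since $T$ was an arbitrary reasonable theory, Theorems~\ref{frames},
\ref{indep} and~\ref{sound} together prove Theorem~\ref{main}.

\end{document}
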